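\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,booktabs}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\norm}[2]{\|#1\|_{#2}}
\newcommand{\inner}[2]{\langle #1,#2\rangle}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\eps}{\epsilon}
\newcommand{\lmin}{\lambda_{\min}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}

\title{Testing Positive Semidefiniteness: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the problem of distinguishing a positive semidefinite (PSD) matrix from a symmetric matrix $A$ with $\lmin(A)\le-\eps\norm{A}{p}$, where $\norm{A}{p}$ is the Schatten $p$-norm. Needell, Swartworth and Woodruff (FOCS 2022) showed that for $p=2$ a bilinear sketch of dimension $O(\eps^{-2}\log^2\frac1\eps)$ gives a two-sided tester. By a separate argument they showed that for $p=1$ there is a one-sided tester making $O(\eps^{-1}\log^3\frac1\eps)$ vector-matrix-vector queries. We derive both theorems from one short lemma, and in each bound only one logarithm remains. The idea is to run a random descent iteration with quaternion entries. Its noise is then spherically symmetric, so by Newton's shell theorem it can be discarded from the analysis. The proof uses no nets, exponential tail bounds or results from random matrix theory. We also give a direct argument that removes the last logarithm from the sketch, recovering a bound of Swartworth and Woodruff (STOC 2023).
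\end{abstract}

\section{Introduction}

A symmetric matrix $A\in\R^{d\times d}$ is positive semidefinite (PSD) when its quadratic form $x^TAx$ takes no negative value. If $A$ is available only implicitly, as a Hessian or as the sum of a stream of updates, one would like to detect a substantial negative eigenvalue from a few measurements.

We consider two kinds of measurement. A \emph{vector-matrix-vector query} returns $v^TAw$ for vectors $v,w\in\R^d$ of our choice, which may depend on earlier answers \cite{RWZ20}. A \emph{bilinear sketch} of dimension $k$ is the matrix $G^TAG$, where $G\in\R^{d\times k}$ is drawn independently of $A$. Needell, Swartworth and Woodruff \cite{NSW22} studied the following problem.

\begin{definition}\label{def:tester}
Let $p\in[1,\infty]$ and $0<\eps<1$. Call a symmetric matrix $A\neq0$ \emph{far from PSD} if $\lmin(A)\le-\eps\norm{A}{p}$. An \emph{$\ell_p$-tester} with failure probability $\delta$ outputs True on each PSD input, and False on each input that is far from PSD, with probability at least $1-\delta$. By default $\delta=1/3$. The tester is \emph{one-sided} if it outputs True on every PSD input for every outcome of its random choices, and \emph{two-sided} otherwise.
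\end{definition}

The theorem that they designate as their main result \cite[Theorem 28]{NSW22} states that a Gaussian bilinear sketch of dimension $O(\eps^{-2}\log^2\frac1\eps)$ yields a two-sided $\ell_2$-tester with failure probability $0.1$. Their other principal algorithm \cite[Theorem 2]{NSW22} is a one-sided $\ell_1$-tester making $O(\eps^{-1}\log^3\frac1\eps)$ queries. They obtain an adaptive $\ell_2$-tester by composing the two.

\subsection{Our Contributions}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{lll}
\toprule
 & Bound in \cite{NSW22} & This paper\\
\midrule
One-sided $\ell_1$, queries & $O(\eps^{-1}\log^3\frac1\eps)$ & $O(\eps^{-1}\log\frac1\eps)$, Theorem~\ref{thm:one}\\
Two-sided $\ell_2$, sketching dimension & $O(\eps^{-2}\log^2\frac1\eps)$ & $O(\eps^{-2}\log\frac1\eps)$, Theorem~\ref{thm:two}\\
Two-sided $\ell_2$, queries & $\eps^{-2}\operatorname{polylog}\frac1\eps$ & $O(\eps^{-2}\log\frac1\eps)$, Theorem~\ref{thm:two}\\
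\bottomrule
\end{tabular}
\caption{The three consequences of Lemma~\ref{lem:growth}, for constant failure probability.}
\label{tab:results}
\end{table}

\paragraph{One Proof for Both Testers.}
We obtain all the bounds in Table~\ref{tab:results} from one iteration and one estimate on its growth, Lemma~\ref{lem:growth}. The one-sided and two-sided testers differ only in their step size and final check. As in \cite{NSW22}, all measurements are real, the sketch is Gaussian, no norm of $A$ is known in advance, and the one-sided tester returns a witness when it rejects. The whole proof is in Sections~\ref{sec:notation}, \ref{sec:one} and~\ref{sec:two}.

\paragraph{Two Complements.}
Two further short arguments are independent of that proof. Section~\ref{sec:lower} reproves the lower bound of \cite{NSW22} for adaptive one-sided testers. Section~\ref{sec:nolog} shows that sketching dimension $O(\eps^{-2})$ suffices, a bound first obtained in \cite{SW23}. We do not revisit the remaining results of \cite{NSW22}, such as those on matrix-vector queries and spectrum estimation.

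\subsection{Our Techniques}

\paragraph{Discarding the Noise.}
We start from the variant of Oja's iteration \cite{Oja82} used in \cite{NSW22}, which replaces $x$ by $x-\eta\,g\,(g^TAx)$ for a Gaussian vector $g$. Let $u$ be the coordinate of $x$ along an eigenvector with negative eigenvalue. Each step multiplies $u$ by a factor larger than one, and then adds noise coming from all the other coordinates. The difficulty is to show that the noise does not cancel the growth. In \cite{NSW22} this is done by bounding the solution of coupled recurrences for $d$ second moments.

We never estimate this noise. If $x$ and $g$ have quaternion entries, then $u$ lies in $\R^4$ and the noise is spherically symmetric. In three or more dimensions such noise cannot increase $\E|u|^{-1}$, however large it is. Hence $\E|u|^{-1}$ decays geometrically. The real and complex numbers have too few dimensions for this inequality, which is why we use quaternions. They cost a constant factor in the number of measurements.

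\paragraph{One-Sided Testers.}
Since the size of the noise is irrelevant, we can choose the step by exact line search. The quadratic form then decreases automatically, and once $u$ is large a single step makes it negative. This removes three more ingredients of the original proof: Bernstein's inequality, a search over step sizes, and the dimension reduction of \cite{AN13}.

\paragraph{Two-Sided Testers.}
Let $\norm{A}{F}=1$ and take steps of size about $\eta$. If $A$ is PSD, expanding a square shows that $\norm{Ax}{}$ grows at rate $O(\eta^2)$ per step. If $A$ is far from PSD, then $u$ grows at rate $\Omega(\eta\eps)$. The rates separate when $\eta$ is a small multiple of $\eps$. Every query lies in the span of Gaussian vectors that can be drawn in advance, so the same algorithm runs on a bilinear sketch. This replaces the seven preparatory statements of \cite[Section 4]{NSW22}, which use truncation of the spectrum, Bernstein's inequality, a net, and bounds on the extreme singular values of Gaussian matrices.

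\subsection{Additional Related Work}

\paragraph{PSD Testing and Spectrum Estimation.}
The closest subsequent work is that of Swartworth and Woodruff \cite{SW23}. They prove the stronger statement that a Gaussian sketch of dimension $O(\eps^{-2})$ approximates every eigenvalue to within $\eps\norm{A}{F}$. Their proof splits the spectrum, treating the large eigenvalues by approximate matrix multiplication and subspace embeddings, and the small ones by the Hanson--Wright inequality and a net. For testing from entry queries to a bounded matrix, see \cite{BCJ20,NV26}.

\paragraph{Random Descent.}
The second moment analysis in \cite{NSW22} follows the style of \cite{JJKNS16}. Exact line search in a random direction is known as random pursuit \cite{SMG13}. Over the reals, our one-sided iteration is the Gaussian method of Gower and Richt\'arik \cite{GR15} for positive definite systems, here applied to an indefinite matrix.

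\paragraph{Averaging over Rotations.}
Bounding the growth of a matrix product from below by a mean value inequality is the idea of Herman's subharmonicity method \cite{Her83}; see also \cite{AB02}. Barvinok \cite{Bar99} used quaternion Gaussians to improve the lower tail of an estimator for the permanent. Lemma~\ref{lem:growth} is in the spirit of both, but we are not aware of an earlier analysis of this kind for Oja's iteration or random pursuit. Section~\ref{sec:nolog} uses the Gaussian smoothing (PAC-Bayesian) argument of Oliveira \cite{Oli13}, who builds on \cite{AC11}.

\subsection{Notation}\label{sec:notation}

We write $\norm{A}{p}$ for the $\ell_p$ norm of the eigenvalues of $A$, and $\norm{A}{F}=\norm{A}{2}$. Vector norms are Euclidean and logarithms are natural. For random variables $X>0$ and $Y\ge0$, not necessarily independent, the Markov and Cauchy--Schwarz inequalities give
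\begin{equation}\label{eq:compare}
\pr(X\le Y)^2\le\big(\E\sqrt{Y/X}\big)^2\le \E X^{-1}\cdot\E Y.
\end{equation}

The quaternions $\HH$ are the space $\R^4$, with basis $1,\mathbf i,\mathbf j,\mathbf k$, equipped with the usual associative product and conjugation. They satisfy $a\bar a=\bar aa=|a|^2$, $\overline{ab}=\bar b\bar a$ and $|ab|=|a||b|$. In particular, multiplication by $b$ is $|b|$ times an orthogonal map of $\R^4$.

A vector $x\in\HH^d$ has four \emph{components} in $\R^d$, and $x^*$ denotes its conjugate transpose. By bilinearity, $y^*Ax$ can be computed with $16$ real queries. Since $A$ is real and symmetric,
\[
f(x):=x^*Ax
\]
is real, and equals the sum of $v^TAv$ over the four components $v$ of $x$.

A random quaternion $\gamma$ is \emph{standard} if it has distribution $\mathcal N(0,\frac14I_4)$. Then $|\gamma|^2$ has density $4se^{-2s}$ on $s>0$, so
\begin{equation}\label{eq:moments}
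\E|\gamma|^2=1,\qquad \E|\gamma|^4=\tfrac32,\qquad \E|\gamma|^{-2}=2,\qquad \E|\gamma|^{-1}\le\sqrt2 .
\end{equation}
A vector $g\in\HH^d$ is standard if its entries are independent and standard. For fixed $y\in\HH^d$, the sum $g^*y=\sum_i\bar g_iy_i$ is then distributed as $\norm{y}{}\gamma$.

Our testers are invariant under real orthogonal changes of basis and under positive scaling of $A$. In their analysis we therefore take $A=\diag(\lambda_1,\dots,\lambda_d)$ with $\lambda_1=\lmin(A)$, and normalize $A$ as convenient.

\section{Vector-matrix-vector queries}

\subsection{A one-sided tester}\label{sec:one}

Let $x^{(0)},g^{(0)},g^{(1)},\dots$ be independent standard vectors in $\HH^d$. Both of our testers run the iteration
\begin{equation}\label{eq:iter}
b_t=(g^{(t)})^*Ax^{(t)},\qquad x^{(t+1)}=x^{(t)}-g^{(t)}\,b_t/q_t\qquad(t=0,\dots,N),
\end{equation}
for suitable real numbers $q_t\ge0$. If some $q_t$ vanishes, the tester stops and outputs True. For our choices of $q_t$ this has probability zero unless $A=0$, so we ignore it from now on.

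\begin{thm}\label{thm:one}
There is a one-sided adaptive $\ell_1$-tester with failure probability $\delta$ that makes $O(\frac1\eps\log\frac{2}{\eps\delta})$ vector-matrix-vector queries. Whenever it outputs False, it finds $v\in\R^d$ with $v^TAv<0$.
\end{thm}

\begin{corollary}\label{cor:p}
For every $p\ge1$ there is a one-sided adaptive $\ell_p$-tester making $O(m\log 2m)$ queries, where $m=d^{1-1/p}/\eps$.
\end{corollary}
\begin{proof}
By H\"older's inequality $\eps\norm{A}{p}\ge\norm{A}{1}/m$, so we may use Theorem~\ref{thm:one} with parameter $1/m$.
\end{proof}

To prove Theorem~\ref{thm:one} we first recall a form of Newton's shell theorem.

\begin{prop}\label{prop:newton}
If $a\in\R^4$ is nonzero and $\xi$ is uniform on a sphere in $\R^4$ centered at the origin, then $\E|a+\xi|^{-1}\le|a|^{-1}$.
\end{prop}
\begin{proof}
Project onto a three-dimensional subspace containing $a$. This can only shorten $a+\xi$, and the projection of $\xi$ is spherically symmetric. Condition on its length $r$, which we may assume is positive. In three dimensions the cosine of its angle with $a$ is uniform on $[-1,1]$, and
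\[
\frac12\int_{-1}^1\frac{ds}{\sqrt{|a|^2+2|a|rs+r^2}}=\frac1{\max(|a|,r)}\le\frac1{|a|}.\qedhere
\]
\end{proof}

The next lemma is the key step for both testers.

\begin{lem}\label{lem:growth}
Suppose that $\lambda_1=-\mu<0$. Let the pairs $(g^{(t)},q_t)$ be independent copies of a pair $(g,q)$, independent of $x^{(0)}$, where $q>0$ is a function of $|g_1|,\dots,|g_d|$ and of randomness independent of $g$. If $\E\big(q/|g_1|^2\big)\le R$, then
\[
\E|b_N|^{-1}\le\frac2\mu\Big(1+\frac\mu R\Big)^{-N}.
\]
\end{lem}
\begin{proof}
Consider one step $x\mapsto x'$ of \eqref{eq:iter}, and put $r=q/|g_1|^2$. The first coordinate becomes
\[
x_1'=\Big(1+\frac\mu r\Big)x_1-g_1w,\qquad\text{where } w=\frac1q\sum_{i\ge2}\lambda_i\,\bar g_i\,x_i .
\]
Condition on $x$, $q$, $|g_1|$ and $g_2,\dots,g_d$. This fixes $r$ and $w$, while the direction of $g_1$ remains uniform. So $g_1w$ is uniform on a sphere centered at the origin, and by Proposition~\ref{prop:newton} the conditional expectation of $|x_1'|^{-1}$ is at most $\frac{r}{r+\mu}|x_1|^{-1}$. Since $r$ is independent of $x$, and $\frac r{r+\mu}$ is concave and increasing in $r$,
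\[
\E|x_1'|^{-1}\le\frac{R}{R+\mu}\,\E|x_1|^{-1}.
\]
With \eqref{eq:moments}, this gives $\E|x_1^{(N)}|^{-1}\le\sqrt2\,(1+\mu/R)^{-N}$. Finally, given $x^{(N)}$, the quaternion $b_N$ is distributed as $\norm{Ax^{(N)}}{}\gamma$, and $\norm{Ax^{(N)}}{}\ge\mu|x_1^{(N)}|$. Hence $\E|b_N|^{-1}\le(\sqrt2/\mu)\,\E|x_1^{(N)}|^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
Run \eqref{eq:iter} with
\[
q_t=|f(g^{(t)})|,\qquad N=\Big\lceil\frac3\eps\log\frac2{\eps\delta^2}\Big\rceil .
\]
Output False if $f$ is negative at one of $g^{(0)},\dots,g^{(N)},x^{(N+1)}$, and True otherwise. This takes $O(N)$ queries. A vector at which $f$ is negative has a component $v$ with $v^TAv<0$, so the tester is one-sided and finds a witness.

Now let $\norm{A}{1}=1$ and $\lambda_1\le-\eps$. We have $q=\big|\sum_i\lambda_i|g_i|^2\big|\le\sum_i|\lambda_i||g_i|^2$, so \eqref{eq:moments} gives $\E q\le1$ and $\E(q/|g_1|^2)\le2$. Thus Lemma~\ref{lem:growth} applies with $R=2$.

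If the output is True, then $q_t=f(g^{(t)})$ at every step. For $b=g^*Ax$ and $q=f(g)$,
\[
f(x-gb/q)=f(x)-\frac{2|b|^2}{q}+\frac{|b|^2f(g)}{q^2}=f(x)-\frac{|b|^2}{q}.
\]
So the output True implies $0\le f(x^{(N+1)})\le f(x^{(0)})-|b_N|^2/q_N$, and hence
\[
|b_N|\le Y:=\sqrt{q_N\,|f(x^{(0)})|}.
\]
Both factors under the root are distributed as $q$, so $\E Y\le1$. By \eqref{eq:compare} and Lemma~\ref{lem:growth},
\[
\pr(\text{True})^2\le\E|b_N|^{-1}\le\frac2\eps\Big(1+\frac\eps2\Big)^{-N}\le\delta^2,
\]
where the last step uses $\log(1+\eps/2)\ge\eps/3$.
\end{proof}

\subsection{Lower bound}\label{sec:lower}

Corollary~\ref{cor:p} is tight up to its logarithm when $d^{-1/p}\le\eps\le\frac12$. (Some lower limit on $\eps$ is needed, since $d^2$ queries determine $A$.) We use the hard instance of \cite{NSW22} and the rotational invariance argument of \cite{SWYZ19}.

\begin{prop}
For $\eps\le\frac12$, a one-sided adaptive $\ell_p$-tester needs at least $d/(3+6\eps d^{1/p})$ queries.
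\end{prop}
\begin{proof}
Let $\lambda=2\eps d^{1/p}$ and $A=I-(1+\lambda)vv^T$, where $v\in\R^d$ is a uniformly random unit vector. Then $\eps\norm{A}{p}\le\eps(\lambda+d^{1/p})\le\lambda$, so $A$ is far from PSD. Suppose that the tester makes $s<d/2$ queries, and fix its random choices.

Orthonormalize the query vectors in order to get $e_1,\dots,e_{2s}$, inserting a new direction by a fixed rule whenever a vector depends on its predecessors. Each answer depends on $v$ only through its inner products with the $e_i$ constructed so far. Hence $e_j$ is determined by the numbers $\inner{v}{e_i}$ with $i<j$. By induction, given these numbers the part of $v$ orthogonal to $e_1,\dots,e_{j-1}$ is uniform on a sphere, and $\E\inner{v}{e_j}^2=(1-\frac{j-1}d)/(d-j+1)=1/d$.

Let $\Pi$ be the orthogonal projection onto the span of the $e_j$. The matrix $\Pi A\Pi$ produces the same answers as $A$, and it is PSD unless $(1+\lambda)\norm{\Pi v}{}^2>1$. A one-sided tester can reject only in the latter case. Markov's inequality therefore gives $\frac23\le(1+\lambda)\,2s/d$.
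\end{proof}

\section{A bilinear sketch}

\subsection{A two-sided tester}\label{sec:two}

For the Frobenius norm we draw two further independent standard vectors $h^{(t)},\tilde h^{(t)}$ at each step, and run \eqref{eq:iter} with
\[
q_t=\frac{12}\eps\,\big|(h^{(t)})^*A\tilde h^{(t)}\big|,\qquad N=\Big\lceil\frac{100}{\eps^2}\log\frac2{\eps\delta^2}\Big\rceil .
\]
Set $\rho=1+\eps^2/24$. The tester outputs False if $|b_N|>\rho^{3N/4}|b_0|$, and True otherwise.

We need two moments of the step size. Let $\norm{A}{F}=1$ and $z=h^*A\tilde h$, with $h,\tilde h$ independent and standard. Given $\tilde h$, the variable $z$ is distributed as $\norm{A\tilde h}{}\gamma$. So \eqref{eq:moments} and the convexity of $1/s$ give
\begin{equation}\label{eq:z}
\E|z|^2=1,\qquad \E|z|^{-2}=2\,\E\Big(\sum_i\lambda_i^2|\tilde h_i|^2\Big)^{-1}\le2\sum_i\lambda_i^2\,\E|\tilde h_i|^{-2}=4 .
\end{equation}
In particular $\E q_t\le12/\eps$ and $\E q_t^{-2}\le\eps^2/36$.

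\begin{lem}\label{lem:psd}
If $A$ is PSD and $\norm{A}{F}=1$, then $\E|b_N|^2\le\rho^N$.
\end{lem}
\begin{proof}
Consider one step $x\mapsto x'$ with $x$ fixed, and let $y=Ax$. Then $Ax'=y-Ag\,(g^*y)/q$, so
\[
\norm{Ax'}{}^2=\norm{y}{}^2-\frac2q\re\,(y^*Agg^*y)+\frac1{q^2}\norm{Ag}{}^2|g^*y|^2 .
\]
Here $q$ is independent of $g$. Since $\E gg^*=I$ and $y^*Ay\ge0$, the middle term can only lower the expectation. In the last term the cross terms vanish by symmetry under $g_j\mapsto-g_j$, so
\[
\E\,\norm{Ag}{}^2|g^*y|^2=\sum_{i,j}\lambda_i^2|y_j|^2\,\E|g_i|^2|g_j|^2\le\tfrac32\norm{y}{}^2 .
\]
Thus $\E\norm{Ax'}{}^2\le(1+\frac32\cdot\frac{\eps^2}{36})\norm{y}{}^2=\rho\norm{Ax}{}^2$. The claim follows, because $\E\norm{Ax^{(0)}}{}^2=1$ and $\E|b_N|^2=\E\norm{Ax^{(N)}}{}^2$.
\end{proof}

Comparing Lemmas~\ref{lem:growth} and~\ref{lem:psd} gives the main theorem.

\begin{thm}\label{thm:two}
There is a two-sided adaptive $\ell_2$-tester with failure probability $\delta$ that makes $O(\frac1{\eps^2}\log\frac2{\eps\delta})$ vector-matrix-vector queries. Its output can be computed from the bilinear sketch $G^TAG$ alone, where $G\in\R^{d\times k}$ has independent $\mathcal N(0,1)$ entries and $k=O(\frac1{\eps^2}\log\frac2{\eps\delta})$.
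\end{thm}
\begin{proof}
The tester above makes $O(N)$ queries. Since $\log\rho\ge\eps^2/25$, we have $\rho^{-N/4}\le\eps\delta^2/2$. Let $\norm{A}{F}=1$. The variable $b_0$ is distributed as $z$, so \eqref{eq:z} gives $\E|b_0|\le1$ and $\E|b_0|^{-1}\le2$.

If $A$ is PSD, then by \eqref{eq:compare} and Lemma~\ref{lem:psd},
\[
\pr(\text{False})^2\le\rho^{-3N/4}\,\E|b_0|^{-1}\,\E|b_N|\le2\rho^{-N/4}\le\delta^2 .
\]
If $\lambda_1=-\mu\le-\eps$, then Lemma~\ref{lem:growth} applies with $R=24/\eps$, because $\E(q/|g_1|^2)=2\,\E q$. As $1+\mu/R\ge\rho$, inequality \eqref{eq:compare} gives
\[
\pr(\text{True})^2\le\rho^{3N/4}\,\E|b_N|^{-1}\,\E|b_0|\le\frac2\eps\,\rho^{-N/4}\le\delta^2 .
\]

It remains to run the tester on a sketch. It uses $3N+4$ standard vectors. Take their components, multiplied by $2$, as the $k=12N+16$ columns of $G$. Each of these standard vectors is then $Gw$ for a fixed $w\in\HH^k$, and
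\[
(Gw)^*A(Gw')=w^*(G^TAG)w' .
\]
If $x^{(t)}=Gw'$ with $w'$ known and $g^{(t)}=Gw$, then the sketch determines $b_t$ and $q_t$, and $x^{(t+1)}=G(w'-wb_t/q_t)$. By induction it determines $b_0,\dots,b_N$.
\end{proof}

Taking $\delta=0.1$ proves Theorems 28 and 29 of \cite{NSW22}.

\subsection{Removing the logarithm}\label{sec:nolog}

A tester that reads the whole sketch $S=G^TAG$ can instead compare $\lmin(S)$ with an estimate of $\Tr A$, as the tester of \cite{NSW22} does. We show directly that this works with $k=O(\eps^{-2})$. Throughout this subsection $\norm{A}{F}=1$, $k\ge800$ and $\alpha=\Tr(S)/k$.

\begin{lem}\label{lem:upper}
If $\lambda_1\le-\eps$, then $\lmin(S)\le\Tr A-\eps k/2+16$ with probability at least $0.98$.
\end{lem}
\begin{proof}
Let $r$ be the first row of $G$. Evaluating the quadratic form of $S$ at $r/\norm{r}{}$ gives $\lmin(S)\le\lambda_1\norm{r}{}^2+\sum_{i\ge2}\lambda_i\zeta_i^2$, where the $\zeta_i$ are independent $\mathcal N(0,1)$ variables. Now $\norm{r}{}^2$ has mean $k$ and variance $2k$, while the sum has mean at most $\Tr A+1$ and variance at most $2$. By Chebyshev's inequality, each of the bounds $\norm{r}{}^2\ge k/2$ and $\sum_{i\ge2}\lambda_i\zeta_i^2\le\Tr A+16$ fails with probability at most $0.01$.
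\end{proof}

The lower bound is the smoothing argument of \cite{Oli13}, written out for our matrix.

\begin{lem}\label{lem:lower}
If $A$ is PSD, then $\lmin(S)+\alpha\ge2\Tr A-5\sqrt k$ with probability at least $0.99$.
\end{lem}
\begin{proof}
For $w\in\R^k$ put $\phi(w)=(\norm{w}{}^2\Tr A-w^TSw)/\sqrt k-\norm{w}{}^4/k$. With $\theta=\norm{w}{}^2/\sqrt k$, the inequality $\log(1+s)\ge s-s^2/2$ for $s\ge0$ gives
\[
\E_G\,e^{-w^TSw/\sqrt k}=\prod_i(1+2\theta\lambda_i)^{-1/2}\le e^{-\theta\Tr A+\theta^2},
\]
that is, $\E_G\,e^{\phi(w)}\le1$. Now let $w\sim\mathcal N(0,I_k)$. By Markov's inequality, $\E_w\,e^{\phi(w)}\le100$ with probability at least $0.99$ over $G$. For such a $G$ and every $a\in\R^k$, a shift of variables and Jensen's inequality give
\[
100\ge\E_w\,e^{\phi(w+a)-\inner{a}{w}-\norm{a}{}^2/2}\ge e^{\E_w\phi(w+a)-\norm{a}{}^2/2}.
\]
Choose $a$ to be an eigenvector for $\lmin(S)$ with $\norm{a}{}^2=k$. Then $\norm{w+a}{}^2$ has mean $2k$ and variance $6k$, and $(w+a)^TS(w+a)$ has mean $k(\lmin(S)+\alpha)$. Therefore
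\[
\sqrt k\,\big(2\Tr A-\lmin(S)-\alpha\big)\le(4k+6)+k/2+\log100\le5k.\qedhere
\]
\end{proof}

\begin{thm}
A Gaussian bilinear sketch of dimension $O(\eps^{-2})$ yields a two-sided $\ell_2$-tester with failure probability $0.1$.
\end{thm}
\begin{proof}
Form standard vectors $h,\tilde h$ from the first eight columns of $G$, and compute $\beta=|h^*A\tilde h|$ from $S$. Output False exactly when $\alpha-\lmin(S)>120\sqrt k\,\beta$. This rule is scale invariant and accepts $A=0$.

By \eqref{eq:z} and Markov's inequality, $\frac1{20}\le\beta\le10$ with probability at least $0.98$. Since $\alpha$ has mean $\Tr A$ and variance $2/k$, we have $|\alpha-\Tr A|\le1$ with probability at least $0.99$. Assume these events and the conclusion of the relevant lemma, which together have probability at least $0.95$. If $A$ is PSD, then $\alpha-\lmin(S)\le5\sqrt k+2\le120\sqrt k\,\beta$. If $A$ is far from PSD, then $\alpha-\lmin(S)\ge\eps k/2-17$. This exceeds $1200\sqrt k\ge120\sqrt k\,\beta$ once $k\ge C/\eps^2$ for a large absolute constant $C$.
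\end{proof}

\section{Conclusion and Open Problems}

The one-sided tester and the bilinear sketch of \cite{NSW22} both follow from the decay of a single negative moment. Two questions remain.

\begin{itemize}
\item For constant failure probability, the query bounds in Theorems~\ref{thm:one} and~\ref{thm:two} exceed the lower bounds $\Omega(\eps^{-1})$ and $\Omega(\eps^{-2})$ of \cite{NSW22} by a factor of $\log\frac1\eps$. Is this factor necessary?
\item Our queries are real, but our iteration is not the real iteration of \cite{NSW22}. Does the latter have an equally short analysis?
\end{itemize}

\end{document}
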